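\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\n}{\mathfrak n}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{maincorollary}[mainresult]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Shrinking solitons and harmonicity]{Shrinking Generalized Ricci Solitons and Harmonicity of the Torsion}
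\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we study the torsion of shrinking homogeneous generalized Ricci solitons. Firstly, we prove that every shrinking algebraic generalized Ricci soliton is the Riemannian product of a soliton on a compact semisimple Lie group and a flat factor without torsion. Together with the known nonshrinking case, this gives harmonicity on every Lie algebra, except possibly those with abelian radical and compact Levi factor of dimension at least six. Then, we construct compact simply connected homogeneous shrinking solitons whose torsion is exact and nonzero. Thus harmonicity fails for homogeneous solitons, and a compact gradient shrinking generalized Ricci soliton need not be a Ricci soliton. The examples are circle bundles over flag manifolds. Whether such an example exists on a compact Lie group remains open.
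\end{abstract}
\maketitle

\section{Introduction}

A Riemannian metric $g$ and a closed three-form $H$ evolve under the generalized Ricci flow according to
\begin{equation}\label{eq:flow}
\frac{\partial g}{\partial t}=-2\Ric_g+\frac12H^2,\qquad
\frac{\partial H}{\partial t}=-d\delta H.
\end{equation}
Here $\delta$ is the codifferential of $g$, and $H^2(X,Y)=\sum_{i,j}H(X,e_i,e_j)H(Y,e_i,e_j)$ in an orthonormal frame. A general reference is \cite{GaSt}. Fusi, Lafuente and Stanfield \cite{FLS1} studied the self-similar solutions in which $g$ and $H$ scale together. On a metric Lie algebra $\g$, their \emph{algebraic generalized Ricci solitons} are the solutions of
\begin{equation}\label{eq:soliton}
\left\{
\begin{aligned}
\Ric-\tfrac14H^2&=\lambda\Id+D,\\
d\delta H&=2\lambda H-\rho(D)H,
\end{aligned}
\right.
\end{equation}
where $dH=0$, $D$ is a symmetric derivation, and $\rho$ is the natural action on forms. The soliton is expanding, steady or shrinking when $\lambda$ is negative, zero or positive. Its torsion $H$ is \emph{harmonic} if $\delta H=0$.

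Harmonicity was asked for nilpotent Lie algebras in \cite[Question~7.12]{FLS1} and proved there by Chen, Chen and Zhu \cite{CCZ1}. It was proved for unimodular Lie algebras with positive semidefinite Killing form in \cite[Corollary~B]{FLS2}. The main theorem of \cite{CCZ2} characterizes harmonicity on any Lie algebra by the sign of a trace of the Killing form, and thereby removes unimodularity. The strongest result so far is \cite{CCZ3}, where harmonicity is obtained for all $\lambda\leq0$, and for every $\lambda$ if $\g$ is solvable or is compact semisimple with a bi-invariant metric. For the sign of $\lambda$ in the solvable case, see also \cite{Mu}. The shrinking solitons on nonsolvable Lie algebras are left open by these works.

Our first result describes the structure of all shrinking algebraic solitons.

\begin{mainresult}\label{thm:A}
Let $(\g,\langle\cdot,\cdot\rangle,H)$ be an algebraic generalized Ricci soliton with $\lambda>0$. Then $\g=\kk\ltimes V$ orthogonally, where $\kk=\ker D$ is a compact semisimple subalgebra, possibly zero, and $V$ is an abelian ideal on which $\kk$ acts by skew-symmetric maps. Moreover, $D|_V=-\lambda\Id$, $H\in\Lambda^3\kk^*$, and on $\kk$ we have
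\begin{equation}\label{eq:compact}
\Ric-\tfrac14H^2=\lambda\Id,\qquad d\delta H=2\lambda H.
\end{equation}
Conversely, a solution of \eqref{eq:compact} on $\kk$ and an orthogonal representation $V$ of $\kk$ define a shrinking algebraic soliton on $\kk\ltimes V$.
\end{mainresult}

In particular, the simply connected group is isometric to $K\times\R^d$ with $K$ compact, the torsion is exact, and it is harmonic only if it vanishes. For $H=0$, the product structure is the classical rigidity of homogeneous shrinkers \cite{Na,PeWy}. That argument uses Perelman's entropy, whose analogue for \eqref{eq:flow} is not monotone \cite[Chapter~6]{GaSt}. We use instead a Bochner formula on a T-dual Lie group.

\begin{maincorollary}\label{cor:B}
Every algebraic generalized Ricci soliton on $\g$ has harmonic torsion, unless possibly the radical of $\g$ is abelian and its Levi factor is compact of dimension at least six. All algebraic generalized Ricci solitons have harmonic torsion if and only if \eqref{eq:compact} with $\lambda>0$ forces $H=0$ on every compact semisimple Lie algebra.
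\end{maincorollary}

The problem is thus reduced to the system \eqref{eq:compact}, which is singled out as unresolved in \cite[Section~2]{CCZ3}. This system makes sense on any compact manifold. Our second result shows that it has homogeneous solutions with nonzero torsion.

\begin{mainresult}\label{thm:C}
There are infinitely many compact simply connected homogeneous spaces of special unitary groups carrying an invariant metric $g$ and an invariant exact three-form $H\neq0$ such that
\[
\Ric_g-\tfrac14H^2=g,\qquad d\delta H=2H.
\]
Hence $\bigl((1-2t)g,(1-2t)H\bigr)$ solves \eqref{eq:flow}, and $(g,H)$ is a gradient shrinking soliton with constant potential and nonharmonic torsion.
\end{mainresult}

Theorem~\ref{thm:C} contradicts the assertion of Li and Ye \cite[Theorem~1.1]{LiYe} that compact gradient shrinking generalized solitons have $H=0$. Their proof combines two identities written with different norms on forms. We give the details in Remark~\ref{rem:LiYe}.

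The examples are circle bundles over flag manifolds of type $A$. Their existence comes from a spectral phenomenon. When the number of blocks is large, the K\"ahler--Einstein metric with $\Ric=g$ has an invariant coexact two-form with Hodge eigenvalue less than $2$. We choose the block sizes so that the first such eigenvalue is slightly above $2$, add one very large block, and apply the implicit function theorem.

We do not decide whether \eqref{eq:compact} has a solution with $\lambda>0$ and $H\neq0$ on a compact Lie \emph{group}, since our examples have large isotropy. Theorem~\ref{thm:C} shows that no argument valid on all compact homogeneous spaces can exclude one.

Section~\ref{sec:conventions} contains the conventions, and Section~\ref{sec:splitting} proves Theorem~\ref{thm:A} and Corollary~\ref{cor:B}. In Section~\ref{sec:flags}, we write the soliton equations on circle bundles over flag manifolds. Section~\ref{sec:spectrum} studies the spectrum at the K\"ahler--Einstein metric. Finally, Section~\ref{sec:existence} proves Theorem~\ref{thm:C}.

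\section{Conventions and known results}\label{sec:conventions}

In this section, we fix the notation and state the results taken from earlier work.

For forms, $|\cdot|$ is the full contraction norm and $\langle\cdot,\cdot\rangle_\wedge$ is the exterior inner product, so $|\omega|^2=p!\,|\omega|_\wedge^2$ in degree $p$. Endomorphisms carry the Hilbert--Schmidt norm, and $\Sym A=(A+A^*)/2$. The action on forms is $(\rho(A)\omega)(X_1,\ldots,X_p)=-\sum_j\omega(X_1,\ldots,AX_j,\ldots,X_p)$.

Let $\g$ be a metric Lie algebra with orthonormal basis $\{e_i\}$ and Killing form $B$. Set
\begin{equation}\label{eq:M}
M(X,Y)=-\frac12\sum_i\langle[X,e_i],[Y,e_i]\rangle+\frac14\sum_{i,j}\langle[e_i,e_j],X\rangle\langle[e_i,e_j],Y\rangle.
\end{equation}
If $\g$ is unimodular, then $\Ric=M-\frac12B$ \cite[Corollary~7.38]{Be}, and $\delta$ is the adjoint of the Chevalley--Eilenberg differential for $\langle\cdot,\cdot\rangle_\wedge$. On any metric Lie algebra, \eqref{eq:M} gives
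\begin{equation}\label{eq:Milnor}
(M-\tfrac12B)(U,U)=-|\Sym\ad U|^2\qquad\text{for }U\perp[\g,\g].
\end{equation}
This applies to the vector $U$ defined by $\langle U,X\rangle=\tr\ad X$, which vanishes exactly when $\g$ is unimodular.

We use two assertions of the first main theorem of \cite{CCZ3}.

\begin{theorem}[Chen--Chen--Zhu]\label{thm:CCZ}
Consider a solution of \eqref{eq:soliton}. If $\lambda\leq0$, then $\delta H=0$. If $\g$ is not unimodular, then $\lambda<0$.
\end{theorem}

\section{The splitting of shrinking algebraic solitons}\label{sec:splitting}

In this section, we prove Theorem~\ref{thm:A}. We first restrict the eigenvalues of $D$, then exclude the components of $H$ which involve the radical.

Fix a solution of \eqref{eq:soliton} with $\lambda>0$. By Theorem~\ref{thm:CCZ}, $\g$ is unimodular. The eigenspaces $\g_w$ of $D$ are orthogonal and satisfy $[\g_v,\g_w]\subset\g_{v+w}$. Choose an orthonormal basis with $De_i=w_ie_i$, and give $e^{i_1}\wedge\cdots\wedge e^{i_p}$ the weight $w_{i_1}+\cdots+w_{i_p}$. Both $d$ and $\delta$ preserve weights. The component $H_w$ of weight $w$ therefore satisfies
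\begin{equation}\label{eq:weights}
dH_w=0,\qquad d\delta H_w=(2\lambda+w)H_w.
\end{equation}
Pairing with $H_w$ shows that $H_w=0$ for $w<-2\lambda$.

Let $f:\R\to\R$ satisfy $f(0)=0$. Since $B(e_i,e_i)=0$ when $w_i\neq0$, pairing the metric equation with $f(D)$ gives
\begin{equation}\label{eq:test}
\sum_if(w_i)\Bigl(\lambda+w_i+\frac14|\iota_{e_i}H|^2\Bigr)
=\frac14\sum_{i,j}\bigl(f(w_i+w_j)-f(w_i)-f(w_j)\bigr)\,|[e_i,e_j]|^2.
\end{equation}
This is a case of the moment-map identity used for Ricci solitons in \cite{LaLa}.

\begin{lemma}\label{lem:weights}
Set $\kk=\g_0$ and $\n=\kk^\perp$.
\begin{enumerate}
\item Every nonzero eigenvalue of $D$ is at most $-\lambda$. For $v\in\g_{-\lambda}$, we have $[v,\n]=0$ and $\iota_vH=0$.
\item $H=H_0+\sum_{-2\lambda\leq w<-\lambda}H_w$, where $H_0\in\Lambda^3\kk^*$ and $H_w\in\Lambda^2\kk^*\otimes\g_w^*$.
\item The subalgebra $\kk$ is compact semisimple, and for $X\in\kk$,
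\begin{equation}\label{eq:Rick}
\Ric_\kk(X,X)=\lambda|X|^2+|\Sym(\ad X|_\n)|^2+\tfrac14H^2(X,X).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f(w)=\max(w,0)$ is subadditive, so the right-hand side of \eqref{eq:test} is nonpositive. A positive eigenvalue would make the left-hand side positive. Hence $D\leq0$, and $\n$ is an ideal.

If $\n\neq0$, let $a$ be the largest negative eigenvalue and let $f$ be the indicator function of $\{a\}$. The equality $w_i+w_j=a$ forces $\{w_i,w_j\}=\{0,a\}$. Thus every coefficient on the right of \eqref{eq:test} is nonpositive, and it is negative when $w_i=a$ and $w_j<0$. It follows that $a\leq-\lambda$, and that equality implies $\iota_vH=0$ and $[v,\n]=0$ for $v\in\g_a$. This proves (1).

A component of $H$ with at least two arguments in $\n$ has weight at most $-2\lambda$. If its weight equals $-2\lambda$, it has an argument in $\g_{-\lambda}$. In all cases it vanishes, and (2) follows.

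For $X\in\kk$, put $A=\ad X|_\n$. Formula \eqref{eq:M} gives
\[
\Ric_\g(X,X)=(M_\kk-\tfrac12B_\kk)(X,X)-\tfrac12|A|^2-\tfrac12\tr A^2=(M_\kk-\tfrac12B_\kk)(X,X)-|\Sym A|^2.
\]
By the metric equation, $M_\kk-\frac12B_\kk$ is positive definite. Equation \eqref{eq:Milnor} then shows that $\kk$ is unimodular, which gives \eqref{eq:Rick}. By Myers' theorem, the simply connected group $K$ with Lie algebra $\kk$ is compact, and hence semisimple.
\end{proof}

The main step is the following proposition. Its proof converts a mixed component of $H$ into the curvature of a metric on another Lie group. This exchange is the usual mechanism of T-duality (see \cite{St}), and we verify the formulas we need directly.

\begin{proposition}\label{prop:mixed}
Suppose that $\n\neq0$, and let $b$ be the smallest eigenvalue of $D$. Then $H_b=0$.
\end{proposition}

\begin{proof}
Suppose that $H_b\neq0$. Then $\kk\neq0$, and $\sigma:=2\lambda+b$ lies in $[0,\lambda)$. All nonzero eigenvalues of $D$ lie in $[-2\lambda,-\lambda]$, so $\n$ is abelian by Lemma~\ref{lem:weights}(1).

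Put $V=\g_b$ and $W=V^*$, and let $\pi$ be the representation of $\kk$ on $W$ dual to $\ad$. Since $\n$ is abelian, $\Lambda\kk^*\otimes W\subset\Lambda\g^*$ is preserved by $d$ and $\delta$. It is the Chevalley--Eilenberg complex of $\kk$ with coefficients in $W$. Write $H_b(X,Y,v)=F(X,Y)(v)$. By Whitehead's second lemma, there is a linear map $\alpha:\kk\to W$ with
\[
F(X,Y)=(d\alpha)(X,Y)=\pi(X)\alpha Y-\pi(Y)\alpha X-\alpha[X,Y].
\]
Choose $\alpha$ orthogonal to $\ker d$. By \eqref{eq:weights}, $\delta F-\sigma\alpha$ is both closed and orthogonal to $\ker d$. Hence $\delta F=\sigma\alpha$. Since $\langle\delta F,\alpha\rangle_\wedge=|F|^2_\wedge>0$, we have $0<\sigma<\lambda$.

\emph{The dual Lie algebra.} On the orthogonal sum $\widehat\g=\kk\oplus W$, define
\[
[X,Y]^\wedge=[X,Y]+F(X,Y),\qquad[X,\xi]^\wedge=\pi(X)\xi,\qquad[\xi,\xi']^\wedge=0
\]
for $X,Y\in\kk$ and $\xi,\xi'\in W$. The map $X\mapsto X-\alpha X$ preserves brackets, so $\widehat\g$ is a unimodular Lie algebra isomorphic to $\kk\ltimes_\pi W$. The projection $N(X+\xi)=\alpha X+\xi$ onto $W$ along this copy of $\kk$ is a derivation.

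From now on, $\{e_i\}$ is an orthonormal basis of $\kk$, $\pi_i=\pi(e_i)$ and $F_{ij}=F(e_i,e_j)$. Formula \eqref{eq:M} gives
\begin{align*}
\widehat\Ric(X,X)&=\Ric_\kk(X,X)-|\Sym\pi(X)|^2-\tfrac12\textstyle\sum_j|F(X,e_j)|^2,\\
\widehat\Ric(\xi,\xi)&=\tfrac12\textstyle\sum_i\bigl(|\pi_i^*\xi|^2-|\pi_i\xi|^2\bigr)+\tfrac14\sum_{i,j}\langle F_{ij},\xi\rangle^2,\\
\widehat\Ric(X,\xi)&=\tfrac12\textstyle\sum_j\langle F(X,e_j),\pi_j\xi\rangle+\tfrac14\sum_{i,j}\langle[e_i,e_j],X\rangle\langle F_{ij},\xi\rangle.
\end{align*}
We have $H^2(X,X)\geq2\sum_j|F(X,e_j)|^2$ and $|\Sym(\ad X|_\n)|\geq|\Sym\pi(X)|$. By \eqref{eq:Rick}, the first line is therefore at least $\lambda|X|^2$. Let $v\in V$ be the metric dual of $\xi$, so that $\pi_i$ corresponds to $-(\ad e_i|_V)^*$. The second line equals
\[
-\Ric_\g(v,v)+\tfrac14H^2(v,v)=-(\lambda+b)|v|^2=(\lambda-\sigma)|\xi|^2.
\]
The third line equals $-\frac12\langle F,d(X^\flat\otimes\xi)\rangle_\wedge=-\frac\sigma2\langle\alpha X,\xi\rangle$. Together, these give
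\begin{equation}\label{eq:BE}
\widehat\Ric+\sigma\Sym N\geq\lambda\Id.
\end{equation}

\emph{The Bochner formula.} Let $\widehat G=W\rtimes K$ have product $(y,k)(y',k')=(y+\pi(k)y',kk')$, and let $\widehat g$ be the left-invariant metric defined by $\widehat\g$. The automorphisms $(y,k)\mapsto(e^{\sigma s}y,k)$ have differential $e^{\sigma sN}$ at the identity. By \eqref{eq:BE}, their generator $Z$ satisfies $\widehat\Ric+\frac12\mathcal L_Z\widehat g\geq\lambda\widehat g$ everywhere. Let $\Delta=\operatorname{div}\nabla$ and $\Delta_Z=\Delta-Z$. For every smooth function $u$, the Bochner formula with drift \cite{BaEm} gives
\begin{equation}\label{eq:Bochner}
\tfrac12\Delta_Z|\nabla u|^2\geq\langle\nabla\Delta_Zu,\nabla u\rangle+\lambda|\nabla u|^2.
\end{equation}

By unimodularity, $\Delta$ is the sum of the squares of an orthonormal left-invariant frame. On functions of $k$ alone, $\Delta_Z$ is thus the Laplacian $\Delta_K$ of the metric on $\kk$. Let $\ell$ be a nonzero linear function of $y$. For a left-invariant field $E$, we have $E\ell=\ell(\pi(k)NE)$, which depends only on $k$. Hence $\Delta\ell$ is a function on $K$.

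Since $\Ric_\kk\geq\lambda$, Lichnerowicz's estimate shows that the first positive eigenvalue of $-\Delta_K$ exceeds $\lambda$. As $0<\sigma<\lambda$, there is a function $\psi$ on $K$ with $(\Delta_K+\sigma)\psi=-\Delta\ell$. Then $u=\ell+\psi$ satisfies $\Delta_Zu=-\sigma u$, and $|\nabla u|^2$ is a positive function on $K$. Integrating \eqref{eq:Bochner} over $K$ yields $0\geq(\lambda-\sigma)\int_K|\nabla u|^2>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\n=0$, Lemma~\ref{lem:weights} gives the assertion. Otherwise, let $b$ be as in Proposition~\ref{prop:mixed}. Then $\iota_vH=0$ for $v\in\g_b$, and $[\g_b,\n]=0$ by minimality of $b$. If $f$ is the indicator function of $\{b\}$, every term on the right of \eqref{eq:test} is therefore nonnegative. Hence $b\geq-\lambda$. By Lemma~\ref{lem:weights}, $V:=\n=\g_{-\lambda}$ is abelian and $H\in\Lambda^3\kk^*$.

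Let $A_i=\ad e_i|_V$ for an orthonormal basis $\{e_i\}$ of $\kk$. The metric equation on $V$ reads $\sum_i[A_i,A_i^*]=0$. Since $K$ is compact, there is a positive definite $P$ with $PA_i+A_i^*P=0$ for all $i$. In an orthonormal eigenbasis of $P$, with eigenvalues $p_r$, this means $p_r(A_i)_{rs}=-p_s(A_i)_{sr}$. Consequently,
\[
0=\sum_i\tr\bigl([A_i,A_i^*]\log P\bigr)
=\sum_i\sum_{r<s}(A_i)_{rs}^2\Bigl(1-\frac{p_r^2}{p_s^2}\Bigr)\log\frac{p_r}{p_s}.
\]
Each summand is nonpositive, so $(A_i)_{rs}=0$ whenever $p_r\neq p_s$. Thus $A_i$ commutes with $P$ and is skew-symmetric. Now \eqref{eq:Rick} and the weight-zero case of \eqref{eq:weights} give \eqref{eq:compact}.

Conversely, if $K$ acts orthogonally on $V$, then $V\rtimes K$ is the Riemannian product of the flat space $V$ and $K$. The map $D=0\oplus(-\lambda\Id_V)$ is a symmetric derivation with $\rho(D)H=0$. Hence \eqref{eq:compact} implies \eqref{eq:soliton}.
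\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
If $\delta H\neq0$, then $\lambda>0$ by Theorem~\ref{thm:CCZ}. By Theorem~\ref{thm:A}, the radical is abelian and $H$ is a nonzero exact three-form on the compact Levi factor $\kk$. There is no such form on $0$ or on $\mathfrak{su}(2)$, so $\dim\kk\geq6$. For the last assertion, note also that a solution of \eqref{eq:compact} with $\lambda>0$ and $H\neq0$ has $\delta H\neq0$.
\end{proof}

\section{Circle bundles over flag manifolds}\label{sec:flags}

In this section, we reduce \eqref{eq:compact} on certain homogeneous circle bundles to an algebraic system.

Let $I$ be a finite ordered set with at least three elements, and fix real numbers $n_i>0$ for $i\in I$. A \emph{metric} is an array $x_{ij}=x_{ji}>0$ and a \emph{cochain} is an array $b_{ij}=-b_{ji}$, where $i\neq j$. Set $(db)_{ijl}=b_{ij}+b_{jl}+b_{li}$. The cochains with $db=0$ are those of the form $b_{ij}=\xi_j-\xi_i$. Define
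\begin{align}
R_{ij}(x,b)&=n_i+n_j+\frac12\sum_{l\neq i,j}n_l\,\frac{x_{ij}^2-(x_{il}-x_{jl})^2-(db)_{ijl}^2}{x_{il}x_{jl}},\label{eq:R}\\
(\Box_xb)_{ij}&=x_{ij}\sum_{l\neq i,j}\frac{n_l\,(db)_{ijl}}{x_{il}x_{jl}},
\qquad(b,b')_x=\sum_{i<j}\frac{n_in_j\,b_{ij}b'_{ij}}{x_{ij}^2}.\label{eq:box}
\end{align}
The operator $\Box_x$ is symmetric for $(\cdot,\cdot)_x$ and has kernel $\ker d$, because
\begin{equation}\label{eq:energy}
(\Box_xb,b')_x=\sum_{i<j<l}\frac{n_in_jn_l\,(db)_{ijl}(db')_{ijl}}{x_{ij}x_{jl}x_{il}}.
\end{equation}
Given a nonconstant vector $c\in\R^I$, put $\gamma_{ij}=c_j-c_i$ and consider the system
\begin{equation}\label{eq:system}
R_{ij}(x,b)-2x_{ij}=\frac{\varepsilon\,\gamma_{ij}^2}{x_{ij}\,(\gamma,\gamma)_x},\qquad\Box_xb=2b.
\end{equation}

\begin{proposition}\label{prop:realization}
Suppose that the $c_i$ are rational, and that $N$ and all $Nn_i$ are positive integers. Let $(x,b)$ solve \eqref{eq:system} with $\varepsilon=2/N^2$ and $db\neq0$. Then a simply connected homogeneous circle bundle over the flag manifold
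\[
\mathcal F=\mathrm{SU}\bigl(\textstyle\sum_iNn_i\bigr)\big/\mathrm S\bigl(\prod_i\mathrm U(Nn_i)\bigr)
\]
carries an invariant solution of \eqref{eq:compact} with $\lambda=1$ and with $H$ exact and nonzero.
\end{proposition}

\begin{proof}
Multiplying $n$, $x$, $b$ and $c$ by $N$ turns \eqref{eq:system} into the same system with $\varepsilon N^2$ in place of $\varepsilon$. We may therefore assume that $N=1$ and $\varepsilon=2$.

The isotropy representation of $\mathcal F$ is the sum of the off-diagonal blocks $\mm_{ij}$, $i<j$. These are irreducible, of complex type and pairwise inequivalent. In particular, there is no nonzero invariant one-form. Let $\theta_{ij}$ be the blocks of the Maurer--Cartan form, and set $\omega_{ij}=-2\sqrt{-1}\tr(\theta_{ij}\wedge\theta_{ji})$. The invariant metrics and two-forms are
\[
g_{\mathcal F}=4\sum_{i<j}x_{ij}|\theta_{ij}|^2,\qquad\beta=\sum_{i<j}b_{ij}\omega_{ij},
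\]
and $|\beta|_\wedge^2=(b,b)_x$. By the standard formula \cite{Ar}, the Ricci operator acts on $\mm_{ij}$ by $R_{ij}(x,0)/(2x_{ij})$.

The Maurer--Cartan equation gives
\[
d\beta=4\sum_{i<j<l}(db)_{ijl}\operatorname{Im}\tr(\theta_{ij}\wedge\theta_{jl}\wedge\theta_{li}).
\]
Each entry of $\theta_{ij}$ has the form $(e^1+\sqrt{-1}\,e^2)/(2\sqrt{x_{ij}})$ with $e^1,e^2$ orthonormal. Thus each of the $n_in_jn_l$ terms in the trace contributes four orthonormal monomials, with coefficients $\pm(db)_{ijl}/(2\sqrt{x_{ij}x_{jl}x_{il}})$. It follows that $|d\beta|_\wedge^2=(\Box_xb,b)_x$, so $\delta d\beta$ corresponds to $\Box_xb$. It also follows that $(d\beta)^2$ acts on $\mm_{ij}$ by $\sum_ln_l(db)_{ijl}^2/(x_{ij}x_{jl}x_{il})$. Hence $\Ric-\frac14(d\beta)^2$ acts on $\mm_{ij}$ by $R_{ij}(x,b)/(2x_{ij})$.

The equation $\sum_ic_i\tr\theta_{ii}=0$ defines a subalgebra of codimension one in the isotropy algebra. Since $c$ is rational, the corresponding connected subgroup is closed. The quotient $\mathcal M$ of the special unitary group by this subgroup is a simply connected circle bundle $p:\mathcal M\to\mathcal F$. Set
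\[
\kappa^2=\frac2{(\gamma,\gamma)_x},\qquad
\vartheta=-2\sqrt{-1}\,\kappa\sum_ic_i\tr\theta_{ii},\qquad
\Omega=\kappa\sum_{i<j}\gamma_{ij}\omega_{ij}.
\]
Then $d\vartheta=p^*\Omega$. Take $g=p^*g_{\mathcal F}+\vartheta\otimes\vartheta$ and $H=p^*d\beta$.

We apply the Ricci formulas for a circle bundle with geodesic fibers \cite[Chapter~9]{Be}. The mixed Ricci curvature is a multiple of the invariant one-form $\delta\Omega$, so it vanishes. The vertical Ricci curvature is $\frac12|\Omega|_\wedge^2=1$. On a horizontal unit vector $X\in\mm_{ij}$, the Ricci curvature of the base is decreased by $\frac12|\iota_X\Omega|^2=\kappa^2\gamma_{ij}^2/(2x_{ij}^2)$. The first equation of \eqref{eq:system} therefore gives $\Ric_g-\frac14H^2=g$.

Finally, $\delta H$ differs from $p^*\delta d\beta$ by the product of $\vartheta$ with the contraction of $\Omega$ and $d\beta$. This contraction is an invariant one-form on $\mathcal F$, hence zero. Thus $\delta H=2p^*\beta$ and $d\delta H=2H$.
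\end{proof}

\section{The spectrum at the K\"ahler--Einstein metric}\label{sec:spectrum}

In this section, we find block sizes for which a certain value of the resolvent of $\Box$ is positive. Let $I=\{1,\ldots,m\}$ and set
\begin{equation}\label{eq:KE}
c_i=\frac12\Bigl(\sum_{j<i}n_j-\sum_{j>i}n_j\Bigr),\qquad x^0_{ij}=|c_i-c_j|.
\end{equation}
Then $c_{i+1}-c_i=(n_i+n_{i+1})/2$, and $x^0$ is the K\"ahler--Einstein metric. We write $\Box$ and $(\cdot,\cdot)$ for the objects defined by $x^0$. We identify symmetric arrays with cochains through their entries with $i<j$. Under this identification $x^0=\gamma$, so $\Box x^0=0$. Let $\sigma_1(n)$ be the smallest positive eigenvalue of $\Box$, and let $a$ be the cochain with $a_{ij}=(x^0_{ij})^2$ for $i<j$.

The first lemma is the invariant form of Koiso's description of Hermitian Einstein deformations \cite{Ko}.

\begin{lemma}\label{lem:linearization}
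We have $R(x^0,0)=2x^0$, and the derivative of $x\mapsto R(x,0)$ at $x^0$ is $\Box$.
\end{lemma}

\begin{proof}
Let $i<j$. The $l$th summand of $R_{ij}(x,0)$ is
\[
\frac{n_l\,(x_{ij}+x_{il}-x_{jl})(x_{ij}-x_{il}+x_{jl})}{2x_{il}x_{jl}}.
\]
If $l<i$ or $l>j$, one factor vanishes at $x^0$ and has derivative $(d\dot x)_{ijl}$, while the other equals $2x^0_{ij}$. If $i<l<j$, put $h=x_{ij}-x_{il}-x_{jl}$, which vanishes at $x^0$ and has derivative $(d\dot x)_{ijl}$. The summand is then $n_l(2x_{il}+h)(2x_{jl}+h)/(2x_{il}x_{jl})$, with value $2n_l$ at $x^0$. In both cases, the derivative is $n_lx^0_{ij}(d\dot x)_{ijl}/(x^0_{il}x^0_{jl})$. Summing over $l$ proves the lemma.
\end{proof}

We also need the operator $(L_x\xi)_i=\sum_{j\neq i}n_j(\xi_i-\xi_j)/x_{ij}$ on $\R^m$. It is symmetric for the inner product $\sum_in_i\xi_i\xi'_i$, with quadratic form $\sum_{i<j}n_in_j(\xi_i-\xi_j)^2/x_{ij}$.

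\begin{lemma}\label{lem:slopes}
Let $p_1<\cdots<p_r$ and $\nu_1,\ldots,\nu_r>0$. The operator $(L\xi)_i=\sum_{j\neq i}\nu_j(\xi_i-\xi_j)/|p_i-p_j|$ has $0$ as a simple eigenvalue, and its other eigenvalues are at least
\[
\min_i\frac{\nu_i+\nu_{i+1}}{p_{i+1}-p_i}.
\]
An eigenvector attaining this bound is an affine function of $p$. In particular, $\ker(L_{x^0}-2)=\R c$.
\end{lemma}

\begin{proof}
The operator is symmetric for the weights $\nu_i$, and its quadratic form vanishes only on constants. Let $L\xi=\sigma\xi$ with $\xi$ nonconstant, and put $s_{ij}=(\xi_j-\xi_i)/(p_j-p_i)$. After changing the sign of $\xi$ if necessary, the largest slope $s$ is positive. It is attained at a consecutive pair $(i,i+1)$. Subtracting the equations at $i$ and $i+1$ gives
\[
\sigma s(p_{i+1}-p_i)=(\nu_i+\nu_{i+1})s+\sum_{j<i}\nu_j(s_{j,i+1}-s_{ji})+\sum_{j>i+1}\nu_j(s_{ij}-s_{i+1,j}).
\]
For $j<i$, the slope $s_{j,i+1}$ is a proper convex combination of $s_{ji}$ and $s$. The corresponding term is thus nonnegative, and it vanishes only if $s_{ji}=s$. The last sum is treated in the same way. This proves the bound and its equality case. For $L_{x^0}$, the bound is $2$, and $L_{x^0}c=2c$ by \eqref{eq:KE}.
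\end{proof}

The next lemma is an argument of Perron--Frobenius type.

\begin{lemma}\label{lem:overlap}
The cochain $a$ is not orthogonal to the $\sigma_1(n)$-eigenspace of $\Box$.
\end{lemma}

\begin{proof}
Regard $h=db$ as a vector indexed by increasing triples. Its entries are unchanged by cyclic permutations of the indices. We claim that $d\Box b=\mathcal Dh$ for a matrix $\mathcal D$ with nonpositive off-diagonal entries.

Write $w^l_{pq}=x^0_{pq}/(x^0_{pl}x^0_{ql})$ for $l\notin\{p,q\}$. For a cyclically increasing triple $(p,q,r)$, we have
\[
(d\Box b)_{pqr}=\sum_ln_l\bigl(w^l_{pq}h_{pql}+w^l_{qr}h_{qrl}+w^l_{rp}h_{rpl}\bigr),
\]
where terms with a repeated index are omitted. An index $l\in\{p,q,r\}$ contributes a multiple of $h_{pqr}$. For any other $l$, rotate the triple so that $(p,q,r,l)$ is cyclically increasing. Ptolemy's identity for four points on a line gives $w^l_{rp}=w^l_{pq}+w^l_{qr}$. Since $h_{pql}+h_{qrl}+h_{rpl}=h_{pqr}$, the expression in parentheses equals
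\[
w^l_{pq}(h_{pqr}-h_{qrl})+w^l_{qr}(h_{pqr}-h_{pql}).
\]
Both $(q,r,l)$ and $(p,q,l)$ are cyclically increasing, which proves the claim.

Consequently, $e^{-\tau\mathcal D}$ has nonnegative entries for $\tau\geq0$, and $de^{-\tau\Box}=e^{-\tau\mathcal D}d$. For $i<j<l$, we have $-(da)_{ijl}=2x^0_{ij}x^0_{jl}>0$. Let $b\neq0$ satisfy $\Box b=\sigma_1b$, and choose $C$ such that $|db|\leq-C\,da$ entrywise. Then
\[
e^{-\tau\sigma_1}|db|\leq-C\,de^{-\tau\Box}a
\]
entrywise for all $\tau\geq0$. If $a$ were orthogonal to the $\sigma_1$-eigenspace, the right-hand side would be $o(e^{-\tau\sigma_1})$. This is impossible because $db\neq0$.
\end{proof}

We now show that $\sigma_1$ can be less than $2$. The test function is the square root familiar from Hardy's inequality.

\begin{lemma}\label{lem:Hardy}
For $n_1=\cdots=n_m=1$, we have $\limsup_{m\to\infty}\sigma_1\leq1$.
\end{lemma}

\begin{proof}
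Here $x^0_{ij}=|i-j|$. Fix a positive integer $r$ and put $h_r=\sum_{\alpha\leq r}1/\alpha$. Let $\Phi(u)=\min\{\sqrt u,(2-u)_+\}$ and $\Psi(u)=(1-|u-2|)_+$. Define
\[
\varphi_\alpha=\sqrt r\,\bigl(\Phi(\alpha/r)-\kappa\Psi(\alpha/r)\bigr),\qquad\alpha\geq1,
\]
where $\kappa$ is chosen so that $\sum_\alpha\varphi_\alpha/\alpha=0$. Since $\sum_\alpha\Phi(\alpha/r)/\alpha\leq3$ and $\sum_\alpha\Psi(\alpha/r)/\alpha\geq1/3$, we have $0<\kappa\leq9$. Note that $\varphi_\alpha=\sqrt\alpha$ for $\alpha\leq r$ and $\varphi_\alpha=0$ for $\alpha\geq3r$. Set
\[
\mathcal E=\sum_{\alpha,\beta\geq1}\frac{(\varphi_\alpha+\varphi_\beta-\varphi_{\alpha+\beta})^2}{\alpha\beta(\alpha+\beta)}.
\]
For $0<u<1$,
\[
\frac{(\sqrt u+\sqrt{1-u}-1)^2}{u(1-u)}=\frac2{(1+\sqrt u)(1+\sqrt{1-u})}\leq1.
\]
Thus a term of $\mathcal E$ with $\alpha+\beta\leq r$ is at most $(\alpha+\beta)^{-2}$, and these terms sum to at most $h_r$.

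For the other terms, we may assume $\alpha\leq\beta$, so that $\beta>r/2$. Both $|\varphi_\alpha|$ and $|\varphi_{\alpha+\beta}-\varphi_\beta|$ are then at most an absolute constant times $\sqrt{\min(\alpha,r)}$. Their total contribution is at most an absolute constant times
\[
\sum_{\beta>r/2}\frac1{\beta^2}\sum_{\alpha\leq\beta}\min\Bigl(1,\frac r\alpha\Bigr)
\leq r\sum_{\beta>r/2}\frac{1+\log(2\beta/r)}{\beta^2},
\]
which is bounded independently of $r$. Hence $\mathcal E\leq h_r+C$ for an absolute constant $C$.

Take $b_{ij}=\varphi_{j-i}$ for $1\leq i<j\leq m$. Then $(\Box b,b)\leq m\mathcal E$ by \eqref{eq:energy}, and $(b,b)\geq(m-r)h_r$. For a closed cochain $b'_{ij}=\xi_j-\xi_i$, we have
\[
(b,b')=\sum_iJ_i(\xi_{i+1}-\xi_i),\qquad J_i=\sum_{p\leq i<q}\frac{\varphi_{q-p}}{(q-p)^2}.
\]
The $J_i$ are bounded independently of $m$. For $3r\leq i\leq m-3r$, they equal $\sum_\alpha\varphi_\alpha/\alpha=0$. Since $(b',b')\geq\sum_i(\xi_{i+1}-\xi_i)^2$, the projection of $b$ to $\ker d$ has squared norm at most $\sum_iJ_i^2\leq C_r$, with $C_r$ independent of $m$. For large $m$, it follows that
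\[
\sigma_1\leq\frac{m(h_r+C)}{(m-r)h_r-C_r}.
\]
Let $m\to\infty$ and then $r\to\infty$.
\end{proof}

\begin{proposition}\label{prop:Lambda}
There are an integer $m\geq5$ and a rational number $s\in(0,1)$ such that, for $n=(s,1,\ldots,1,s)$, the operator $\Box-2$ is invertible and
\[
\Lambda:=\bigl(a,(\Box-2)^{-1}a\bigr)>0.
\]
\end{proposition}

\begin{proof}
For three blocks of size one, $\sigma_1=3$. By Lemma~\ref{lem:Hardy}, there is a smallest odd $m\geq5$ such that $m$ blocks of size one have $\sigma_1\leq2$. For this $m$, consider $n(s)=(s,1,\ldots,1,s)$ with $0<s\leq1$. The kernel of $\Box$ has constant dimension $m-1$, so $\sigma_1(n(s))$ is continuous.

We claim that $\sigma_1(n(s))>2$ for small $s$. The matrix $\Box$ extends continuously to $s=0$, where it is block triangular with the following diagonal blocks.
\begin{enumerate}
\item On the entries $b_{ij}$ with $1<i<j<m$, it is the operator of $m-2$ blocks of size one. This has $m-3$ zero eigenvalues. Its other eigenvalues exceed $2$ by minimality of $m$.
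\item On the entries $\xi_i=b_{1i}$ with $1<i<m$, it is $\xi\mapsto\sum_jy_i(\xi_i-\xi_j)/(y_j|i-j|)$, where $y_i=x^0_{1i}=i-\frac32$. This is the operator of Lemma~\ref{lem:slopes} with $p_i=-1/y_i$ and $\nu_i=1/y_i^2$. It has one zero eigenvalue, and the others are at least $\min_i(y_i/y_{i+1}+y_{i+1}/y_i)>2$. The same holds on the entries $b_{im}$.
\item On $b_{1m}$, it is multiplication by $\sum_{1<j<m}(1/x^0_{1j}+1/x^0_{jm})>2$.
\end{enumerate}
Exactly $m-1$ eigenvalues vanish at $s=0$, and all others exceed $2$. This proves the claim.

Let $s_*\in(0,1]$ be the smallest parameter with $\sigma_1(n(s_*))=2$. For $s<s_*$, the operator $\Box-2$ is invertible. Let $a'$ be the projection of $a$ to $(\ker d)^\perp$. For $s<s_*$ and $0<\eta<1$, the spectral theorem gives
\[
\Lambda\geq-\tfrac12(a,a)+\bigl(a',(\Box-2+\eta)^{-1}a'\bigr).
\]
The right-hand side is continuous at $s_*$. Its value there is at least $-\frac12(a,a)+(a_1,a_1)/\eta$, where $a_1$ is the projection of $a$ to the $2$-eigenspace. By Lemma~\ref{lem:overlap}, $a_1\neq0$. Letting $\eta\to0$, we obtain $\Lambda\to+\infty$ as $s\uparrow s_*$. Any rational $s<s_*$ close enough to $s_*$ has the required properties.
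\end{proof}

\section{Compact shrinking solitons with nonzero torsion}\label{sec:existence}

In this section, we prove Theorem~\ref{thm:C}. Fix $m$ and $n_1,\ldots,n_m$ as in Proposition~\ref{prop:Lambda}, and let $c$ be given by \eqref{eq:KE}. The reflection $i'=m+1-i$ satisfies $n_{i'}=n_i$ and $c_{i'}=-c_i$. We call a vector or an array \emph{even} or \emph{odd} if applying the reflection to all its indices preserves it or changes its sign.

We first solve a system which will arise as a limit of \eqref{eq:system}. It couples the metric to an eigenfunction of the Laplacian. The metric equation has the same form as in List's flow \cite{Li}, with an additional source term coming from the circle.

\begin{lemma}\label{lem:limit}
For all sufficiently small $\varepsilon>0$, the system
\begin{equation}\label{eq:limit}
R_{ij}(x,0)-2x_{ij}-2(v_i-v_j)^2=\frac{\varepsilon\,\gamma_{ij}^2}{x_{ij}\,(\gamma,\gamma)_x},\qquad L_xv=2v
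\end{equation}
has a solution with $x$ even and $v\neq0$ odd. This solution is nondegenerate among even $x$ and odd $v$, and $x\to x^0$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
Write $v=\sqrt e\,(c+w)$, where $w$ is odd and $\sum_in_ic_iw_i=0$. Dividing the second equation by $\sqrt e$, we obtain
\[
R_{ij}(x,0)-2x_{ij}-2e(c_i+w_i-c_j-w_j)^2=\frac{\varepsilon\,\gamma_{ij}^2}{x_{ij}\,(\gamma,\gamma)_x},\qquad(L_x-2)(c+w)=0.
\]
The first equation takes values in even symmetric arrays, and the second in odd vectors. We thus have a smooth square system in $(x,w,e)$, defined for both signs of $e$. It is solved by $(x^0,0,0)$ when $\varepsilon=0$. By Lemma~\ref{lem:linearization}, its linearization at this point is
\begin{equation}\label{eq:linear}
(\Box-2)\dot x=2\dot e\,a+\frac{\dot\varepsilon\,x^0}{(\gamma,\gamma)},\qquad(L_{x^0}-2)\dot w+\dot Lc=0,
\end{equation}
where $\dot L$ is the derivative of $L_x$ in the direction $\dot x$. Pairing the second equation with $c$ gives
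\[
0=\sum_in_ic_i(\dot Lc)_i=-\sum_{i<j}n_in_j\dot x_{ij}=-(a,\dot x).
\]
Since $(\Box-2)^{-1}x^0=-\frac12x^0$, the first equation then yields
\begin{equation}\label{eq:slope}
2\Lambda\,\dot e=\frac{(a,x^0)}{2(\gamma,\gamma)}\,\dot\varepsilon.
\end{equation}

If $\dot\varepsilon=0$, then $\dot e=0$ by \eqref{eq:slope}, $\dot x=0$ by \eqref{eq:linear}, and $\dot w=0$ by Lemma~\ref{lem:slopes}. The implicit function theorem gives a smooth family of nondegenerate solutions for small $\varepsilon$. Since $\Lambda>0$ and $(a,x^0)>0$, equation \eqref{eq:slope} shows that $e>0$ for small $\varepsilon>0$. For $e>0$, the map $(w,e)\mapsto v$ is a local diffeomorphism. Hence the corresponding solution of \eqref{eq:limit} is nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose an integer $N$ with $Ns\in\mathbb Z$, so large that Lemma~\ref{lem:limit} applies to $\varepsilon=2/N^2$. Denote its solution by $(\bar x,\bar v)$. By Proposition~\ref{prop:Lambda} and Lemma~\ref{lem:slopes}, we may also assume that $\Box_{\bar x}-2$ is invertible and that $L_{\bar x}-2$ is invertible on even vectors.

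Add an index $0$ with $n_0=t^{-2}$ and $c_0=0$, where $t>0$. We seek a solution of \eqref{eq:system} on $\{0,1,\ldots,m\}$ of the form
\[
x_{0i}=\frac1{2t^2}+\psi_i,\qquad b_{0i}=\frac{v_i}t.
\]
Below, the indices $i,j$ range over $1,\ldots,m$, and $x$, $b$, $R$, $\Box_x$ and $(\cdot,\cdot)_x$ refer to these indices only. We require $x$ and $\psi$ to be even, and $b$ and $v$ to be odd. Set
\[
Y_i=\frac12+t^2\psi_i,\qquad E_{ij}=tb_{ij}+v_i-v_j,\qquad Z=(\gamma,\gamma)_x+t^2\sum_i\frac{n_ic_i^2}{Y_i^2}.
\]
Then $x_{0i}=Y_i/t^2$ and $(db)_{0ij}=E_{ij}/t$. Substitution in \eqref{eq:R} and \eqref{eq:box} turns \eqref{eq:system} into
\begin{align}
R_{ij}(x,b)-2x_{ij}+\frac{t^2x_{ij}^2-t^2(\psi_i-\psi_j)^2-E_{ij}^2}{2Y_iY_j}&=\frac{\varepsilon\gamma_{ij}^2}{x_{ij}Z},\label{eq:a}\\
(\Box_xb)_{ij}+\frac{tx_{ij}E_{ij}}{Y_iY_j}&=2b_{ij},\label{eq:b}\\
n_i-2\psi_i+\sum_{j\neq i}n_j\frac{(x_{ij}+\psi_i-\psi_j)(Y_i+Y_j-t^2x_{ij})-E_{ij}^2}{2Y_jx_{ij}}&=\frac{\varepsilon t^2c_i^2}{Y_iZ},\label{eq:c}\\
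\sum_{j\neq i}\frac{n_jY_iE_{ij}}{Y_jx_{ij}}&=2v_i.\label{eq:d}
\end{align}
These equations have the parities of $x$, $b$, $\psi$ and $v$, respectively. They form a square system which is smooth up to $t=0$.

At $t=0$, equation \eqref{eq:b} is $\Box_xb=2b$, and we take $b=0$. Equations \eqref{eq:a} and \eqref{eq:d} then become \eqref{eq:limit}, and we take $(x,v)=(\bar x,\bar v)$. Equation \eqref{eq:c} becomes
\[
\bigl((L_{\bar x}-2)\psi\bigr)_i=\sum_{j\neq i}\frac{n_j(\bar v_i-\bar v_j)^2}{\bar x_{ij}}-\sum_{j=1}^mn_j,
\]
which has a unique even solution. At this point, the linearization of \eqref{eq:b} involves only $b$, and those of \eqref{eq:a} and \eqref{eq:d} involve only $(x,v)$. The Jacobian is therefore block triangular. Its diagonal blocks are $\Box_{\bar x}-2$, the linearization of \eqref{eq:limit}, and $L_{\bar x}-2$ on even vectors. All three are invertible, so the solution persists for small $t>0$.

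For small $t$, all entries of the metric are positive. Some $E_{ij}$ is nonzero, because $\bar v$ is nonzero and odd. Take $t=q^{-1/2}$ for a sufficiently large integer $q$. Proposition~\ref{prop:realization} gives the required pair $(g,H)$ on a circle bundle over the flag manifold with block sizes
\[
(Nq,\;Ns,\;N,\ldots,N,\;Ns).
\]
The dimension tends to infinity with $q$, so we obtain infinitely many spaces.

The tensors $\Ric_g$, $H^2$ and $d\delta H$ are unchanged when $g$ and $H$ are multiplied by the same positive constant. Hence $\bigl((1-2t)g,(1-2t)H\bigr)$ solves \eqref{eq:flow}. Finally, $d\delta H=2H\neq0$ shows that $H$ is not harmonic.
\end{proof}

\begin{remark}\label{rem:LiYe}
Consider a compact gradient shrinking soliton with potential $f$ and $2\lambda=1$, and put $\eta=\delta H+\iota_{\nabla f}H$. The proof of \cite[Theorem~1.1]{LiYe} obtains from the entropy formula the identity
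\begin{equation}\label{eq:entropy}
\int\Bigl(\frac12|\eta|^2-\frac16|H|^2\Bigr)e^{-f}\,dV=0,
\end{equation}
in which the norms are full contractions. It then uses $d\eta=H$ and integration by parts to replace $\int|\eta|^2e^{-f}dV$ by $\int|H|^2e^{-f}dV$, and concludes that $H=0$. Integration by parts, however, gives the equality for the exterior norms,
\[
\int|\eta|_\wedge^2e^{-f}\,dV=\int|H|_\wedge^2e^{-f}\,dV.
\]
Since $|\eta|^2=2|\eta|_\wedge^2$ and $|H|^2=6|H|_\wedge^2$, this is \eqref{eq:entropy} itself. The two identities therefore give no information on $H$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} A.~Arvanitoyeorgos, \emph{New invariant Einstein metrics on generalized flag manifolds}, Trans. Amer. Math. Soc. \textbf{337} (1993), 981--995.

\bibitem{BaEm} D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

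\bibitem{Be} A.~L.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{CCZ1} H.~Chen, Z.~Chen and F.~Zhu, \emph{Harmonic torsion of generalized nilsolitons on nilpotent Lie groups}, arXiv:2608.21971.

\bibitem{CCZ2} H.~Chen, Z.~Chen and F.~Zhu, \emph{Harmonicity and existence of algebraic generalized Ricci solitons}, arXiv:2609.16029.

\bibitem{CCZ3} H.~Chen, Z.~Chen and F.~Zhu, \emph{Harmonic torsion of algebraic generalized Ricci solitons and the structure of solvable extensions}, arXiv:2610.08859.

\bibitem{FLS1} E.~Fusi, R.~A.~Lafuente and J.~Stanfield, \emph{The homogeneous generalized Ricci flow}, arXiv:2404.15749.

\bibitem{FLS2} E.~Fusi, R.~A.~Lafuente and J.~Stanfield, \emph{Homogeneous generalized Ricci flows II}, arXiv:2608.25619.

\bibitem{GaSt} M.~Garcia-Fernandez and J.~Streets, \emph{Generalized Ricci flow}, University Lecture Series 76, Amer. Math. Soc., 2021.

\bibitem{Ko} N.~Koiso, \emph{Einstein metrics and complex structures}, Invent. Math. \textbf{73} (1983), 71--106.

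\bibitem{LaLa} R.~Lafuente and J.~Lauret, \emph{Structure of homogeneous Ricci solitons and the Alekseevskii conjecture}, J. Differential Geom. \textbf{98} (2014), 315--347.

\bibitem{LiYe} X.~Li and Y.~Ye, \emph{On the shrinking solitons of generalized Ricci flow}, arXiv:2404.06141.

\bibitem{Li} B.~List, \emph{Evolution of an extended Ricci flow system}, Comm. Anal. Geom. \textbf{16} (2008), 1007--1048.

\bibitem{Mu} L.~Mucciante, \emph{Solvable algebraic generalized Ricci solitons in low dimensions}, arXiv:2610.01608.

\bibitem{Na} A.~Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. \textbf{645} (2010), 125--153.

\bibitem{PeWy} P.~Petersen and W.~Wylie, \emph{On gradient Ricci solitons with symmetry}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2085--2092.

\bibitem{St} J.~Streets, \emph{Generalized geometry, T-duality, and renormalization group flow}, J. Geom. Phys. \textbf{114} (2017), 506--522.

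\end{thebibliography}

\end{document}
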